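\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}
\newtheorem{prop}{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\mf}{\mathbf}
\newcommand{\cH}{\mathcal H}
\newcommand{\uG}{\underline\Gamma}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Projectability of partially free $\cH$-surfaces without stability and corner conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We show that stationary, disc-type surfaces of prescribed mean curvature in a projectable, partially free boundary configuration are graphs, and hence unique. In contrast to a theorem of F.~M\"uller, neither stability nor a condition at the corners is required. The contact angle may vary monotonically with the height, and the support surface need not be convex. The surface may contain a vertical segment above a corner, and we find the optimal angle condition excluding this. The method also removes stability from Sauvigny's projectability theorem for Plateau's problem.
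\end{abstract}

\section{Introduction}
Our parameter domain is the half disc $B^+=\{w=u+iv:|w|<1,\ v>0\}$, bounded by the diameter $I=(-1,1)$ and the closed semicircle $J$. Given a function $\cH$ on a domain in $\R^3$, an \emph{$\cH$-surface} is a $C^2$-solution of
\begin{equation}\label{H}
\Delta\mf x=2\cH(\mf x)\,\mf x_u\wedge\mf x_v,\qquad |\mf x_u|=|\mf x_v|,\quad \mf x_u\cdot\mf x_v=0 .
\end{equation}
Self-intersections and branch points are permitted. We write $\pi$ for the projection onto the $p^1,p^2$-plane.

\begin{definition}
Let $G\subset\R^2$ be a Jordan domain bounded by two closed $C^3$-arcs $\Sigma$ and $\uG$, which meet only in their end points $\pi_1,\pi_2$, with interior angles $\alpha_1,\alpha_2\in(0,\pi)$. Let $\Gamma$ be the graph of a function $\gamma\in C^3(\uG)$, with end points $\mf p_j$ above $\pi_j$, and let $S=\Sigma\times\R$. Then $\{\Gamma,S\}$ is called a \emph{projectable boundary configuration}.
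\end{definition}

An $\cH$-surface $\mf x\in C^0(\ol{B^+})\cap H^1_2(B^+)$ is \emph{partially free} if
\[
\mf x(I)\subset S,\qquad \mf x:J\to\Gamma\ \text{is a homeomorphism},\qquad \mf x(-1)=\mf p_1,\quad\mf x(1)=\mf p_2 .
\]
We consider surfaces that are stationary for an energy $E_{\mf Q}$, where $\mf Q$ is a vector field with $\Div\mf Q=2\cH$. Its normal component $\psi$ on $S$ prescribes the contact angle. The question, which goes back to Rad\'o and Kneser, is whether such a surface must be a graph over $G$.

Sauvigny \cite{Sa} proved this for stable $\cH$-surfaces with Plateau boundary conditions, assuming $\cH_{p^3}\ge0$. Partially free minimal surfaces were treated by Hildebrandt and Sauvigny \cite{HS1,HS2}, stable $F$-minimal immersions by M\"uller and Winklmann \cite{MW}, and stable $\cH$-surfaces with $\psi=0$ by M\"uller \cite{M1}. The closest result, and the strongest known to us, is M\"uller's theorem \cite[Theorem 1]{M2}. Besides $\sup|\mf Q|<1$ and $\cH_{p^3}\ge0$, it assumes that
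\begin{itemize}
\item[(a)] $\mf x$ is stable and H\"older continuous on $\ol{B^+}$;
\item[(b)] $|\psi(\mf p_j)|<\cos\alpha_j$ for $j=1,2$, so that both corners are acute;
\item[(c)] $\psi$ does not depend on the height;
\item[(d)] $G$ is $\frac1R$-convex, $|\cH|\le\frac1{2R}$, and $\mf x$ lies in a circular cylinder of radius $R$.
\end{itemize}
We drop (a) and (b), and we replace (c) by $\psi_{p^3}\le0$. Of (d) we retain two consequences: the surface lies over $G$, and $\uG$ satisfies Serrin's curvature condition. Without (b), the free trace may run along an edge of $S$. This is the edge-creeping known for minimal surfaces \cite{HS3}. We show that it is excluded by $|\psi(\mf p_j)|\le\cos\alpha_j$, and by no weaker bound.

The usual sliding argument is not available, since $\mf x$ may touch a comparison graph with the opposite orientation. Instead we foliate a cylinder by $\cH$-graphs and count only the equally oriented tangencies. These are zeros of a pseudo-holomorphic function. Index arguments of this kind originate with Rad\'o and H.~Hopf; see Nitsche \cite{Ni} for capillary discs and Hoffman--Mart\'in--White \cite{HMW} for minimal foliations. G\'alvez--Mira \cite{GM} and Bastos \cite{Ba} obtain uniqueness of spheres and capillary discs from families of solutions that realize every tangent plane. Here we use only one-parameter families. They solve capillary problems built from $\mf x$ itself, which allows us to bypass the corners.

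Section 2 contains the main result and the boundary analysis of $\mf x$. The foliations are studied in Section 3. In Section 4 we carry out the count and prove Theorem \ref{t1}. We conclude with the optimality of the angle condition and with Plateau's problem.

\section{Notations and main result}
We number the corners so that $G$ lies to the left of $\Sigma$ when $\Sigma$ is traversed from $\pi_1$ to $\pi_2$. Let $\mf t$ be the corresponding horizontal unit tangent of $S$, and let $\mf n=\mf t\wedge\mf e_3=(\nu,0)$ be the exterior normal. The same letters are used for other vertical cylinders. The curvature of $\uG$ with respect to the interior normal is $\kappa$, and $T\zeta:=\nabla\zeta/\sqrt{1+|\nabla\zeta|^2}$.

Let $Z$ be an open vertical cylinder containing $\ol G\times\R$, and let $\mf Q$, $\cH$ be of class $C^{1,\alpha}$ in $Z$, $0<\alpha<1$. With $\psi:=\mf Q\cdot\mf n|_S$ we assume
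\begin{gather}
q:=\sup_Z|\mf Q|<1,\qquad \Div\mf Q=2\cH,\label{A1}\\
\cH_{p^3}\ge0\ \text{ on }\ol G\times\R,\qquad \psi_{p^3}\le0\ \text{ on }S,\label{A2}\\
2|\cH|\le\kappa\ \text{ on }\uG\times\R.\label{A3}
\end{gather}
A partially free $\cH$-surface in $Z$ is \emph{stationary} if the first variation of
\[
E_{\mf Q}(\mf x)=\iint_{B^+}\Big\{\frac12|\nabla\mf x|^2+\mf Q(\mf x)\cdot\mf x_u\wedge\mf x_v\Big\}\,du\,dv
\]
is nonnegative for all one-sided outer variations which fix $\mf x|_J$ and keep $\mf x(I)$ on $S$; see \cite[Definition 2]{M3}. We put $f=\pi(\mf x)$, $W=|\mf x_u|^2$, $\mf N=W^{-1}\mf x_u\wedge\mf x_v$ and $I'=\{w\in I:f(w)\ne\pi_1,\pi_2\}$. The Jacobian of $f$ is $J_f=WN^3$. The following facts are known.

\begin{lemma}[Heinz, Hildebrandt, J\"ager, M\"uller]\label{l1}
A stationary, partially free $\cH$-surface is of class $C^{3,\alpha}$ in $B^+$, of class $C^{2,\alpha}$ up to $J\setminus\{\pm1\}$ \cite{He} and up to $I'$ \cite{HJ,M4}, and of class $C^1$ up to all of $I$ \cite[Theorem 1]{M3}. Its interior branch points are isolated. At each of them $\mf x_w=\mf a(w-w_0)^n+o(|w-w_0|^n)$ with $\mf a\neq0$, $n\ge1$. Moreover \cite[Satz 1]{Sa}, with the Gaussian curvature $K$,
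\begin{equation}\label{N}
\Delta\mf N+2\big(2\cH^2-K-\nabla\cH\cdot\mf N\big)W\mf N=-2W\nabla\cH\quad\text{in }B^+ .
\end{equation}
\end{lemma}

Our main result reads as follows.

\begin{theorem}\label{t1}
Let $\{\Gamma,S\}$ be a projectable boundary configuration, and assume \eqref{A1}--\eqref{A3}. Let $\mf x$ be a stationary, partially free $\cH$-surface with $f(B^+)\subset G$.
\begin{itemize}
\item[(i)] There are no branch points in $\ol{B^+}\setminus\{\pm1\}$. There are numbers $-1\le u_1<u_2\le1$ such that $f=\pi_1$ on $[-1,u_1]$, $f=\pi_2$ on $[u_2,1]$, and $f$ maps the rest of $\ol{B^+}$ diffeomorphically onto $\ol G\setminus\{\pi_1,\pi_2\}$.
\item[(ii)] The function $\zeta=x^3\circ f^{-1}\in C^{3,\alpha}(G)\cap C^{2,\alpha}(\ol G\setminus\{\pi_1,\pi_2\})$ is the only bounded solution in $C^2(\ol G\setminus\{\pi_1,\pi_2\})$ of
\begin{equation}\label{BVP}
\Div T\zeta=2\cH(\cdot,\zeta)\ \text{ in }G,\qquad T\zeta\cdot\nu=\psi(\cdot,\zeta)\ \text{ on }\Sigma,\qquad\zeta=\gamma\ \text{ on }\uG,
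\end{equation}
the corners being excepted. In particular, $\mf x$ is unique up to conformal reparametrization.
\item[(iii)] If $|\psi(\mf p_j)|\le\cos\alpha_j$, then $f^{-1}(\pi_j)$ is a single point and $\zeta$ is continuous at $\pi_j$.
\end{itemize}
\end{theorem}

As in \cite{M2}, we call $\{\Gamma,S\}$ \emph{$R$-admissible} if $\ol G$ lies in the open disc $B_R(0)$ and every $\xi\in\partial G$ lies on the boundary of a disc of radius $R$ containing $G$. The next statement contains Theorem 1 and Corollary 1 of \cite{M2}.

\begin{corollary}\label{c1}
Let $\{\Gamma,S\}$ be $R$-admissible and $Z=B_R(0)\times\R$. Let $\mf Q,\cH\in C^{1,\alpha}(\ol Z)$ satisfy \eqref{A1}, \eqref{A2} and $|\cH|\le\frac1{2R}$. Then, up to reparametrization, there is exactly one stationary, partially free $\cH$-surface in $Z$. It minimizes $E_{\mf Q}$ and has all the properties stated in Theorem \ref{t1}.
\end{corollary}

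\begin{proof}
By \cite[Lemma 1]{M2}, which involves no corner condition, $E_{\mf Q}$ has a minimizer, and this is a stationary, partially free $\cH$-surface in $Z$. Condition \eqref{A3} holds because $\kappa\ge1/R$. It remains to show $f(B^+)\subset G$ for every stationary surface. We recall the argument of \cite{Sa}.

Let $B_R(c)$ be the disc belonging to $\xi\in\partial G$. Then $\ol G\subset B_R(tc)$ for $0\le t<1$. Wherever $|f-tc|\le R$, we have $\Delta|f-tc|^2\ge(2-4R|\cH|)W\ge0$. The strong maximum principle and continuity in $t$ give $f(B^+)\subset B_R(c)$. So the connected set $f(B^+)$ misses $\partial G$. It meets $G$, because $f:\partial B^+\to\partial G$ has degree one.
\end{proof}

\begin{remark}
Monotonicity of $\cH$ cannot be omitted. Let $G$ be a circular segment over $\Sigma\subset\{p^2=0\}$, with midpoint of $\Sigma$ at the origin. Let $\phi(p^2,p^3)$ be smooth and equal to $p^3$ outside a small disc about $(c,0)$, where $(0,c)\in G$, and let $\phi_{p^3}<0$ somewhere. Take the part of the surface $p^1=\eps\phi$ over $\ol G$, let $\cH(p^2,p^3)$ be its mean curvature, and put $\mf Q=(2p^1\cH,0,0)$. For small $\eps$ all other hypotheses of Theorem \ref{t1} hold, but the surface is not a graph over $G$.
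\end{remark}

From now on $\mf x$ is as in Theorem \ref{t1}. We prolong $\Sigma$ and $\uG$ slightly as $C^3$-arcs and denote the signed distances to them by $d$ and $\varrho$. Near the respective arcs these functions are $C^3$, and they are positive in $G$ since $\alpha_j<\pi$. We set $h=d\circ f$ near $\ol I$. The letters $c,C$ stand for positive constants.

\begin{lemma}\label{l2}
\begin{itemize}
\item[(i)] There is a relatively open set $\mathcal U\subset\ol G$ containing $\uG\setminus\{\pi_1,\pi_2\}$ such that $f:f^{-1}(\mathcal U)\to\mathcal U$ is a diffeomorphism with $J_f>0$. We write $\varphi:=x^3\circ f^{-1}$ on $\mathcal U$.
\item[(ii)] The vector $\mf c=\mf x_v+\mf Q\wedge\mf x_u$ satisfies $\mf c\cdot\mf e_3=0$ on $I$, $\mf c\cdot\mf t=0$ on $I'$, and $(-1)^j\mf c\cdot\mf t\ge0$ at points of $I$ where $f=\pi_j$. At regular points of $I'$ we have $-\mf N\cdot\mf n=\psi(\mf x)$.
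\item[(iii)] If $w\in I$ and $f(w)=\pi_j$, then $\mf x_u(w)=\lambda\mf e_3$ with $\lambda\ne0$, and
\[
\cos\alpha_j<(-1)^{j-1}\operatorname{sign}(\lambda)\,\psi(\mf x(w)).
\]
\item[(iv)] $h_v\ge c|\nabla\mf x|$ on $I$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Put $r=\varrho\circ f$ and $\tilde\kappa=-\Delta\varrho$, and let $\mf s$ be the horizontal unit tangent to the level lines of $\varrho$. From \eqref{H},
\[
\Delta r=-\tilde\kappa W\big(1-(\mf N\cdot\mf s)^2\big)+2\cH W\,\mf N\cdot\nabla\varrho,\qquad W(\mf N\cdot\mf s)^2\le|\nabla r|^2 .
\]
Near $\uG$ we have $\operatorname{dist}(\cdot,\uG)\le C\varrho$ in $G$, so \eqref{A3} gives $2|\cH(\mf x)|\le\tilde\kappa(f)+Cr$. Hence $\Delta r\le C(r+|\nabla r|)$ near every $w_0\in\partial B^+\setminus\{\pm1\}$ with $f(w_0)\in\uG$. By Hopf's lemma, the interior normal derivative of $r$ at $w_0$ is positive. On $J\setminus\{\pm1\}$ this means $J_f>0$. Each point of $\uG\setminus\{\pi_1,\pi_2\}$ has exactly one preimage, so (i) follows by compactness.

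(ii) For a variation with direction $\mf y$ supported in $B^+\cup I$, the first variation is $-\int_I\mf c\cdot\mf y\,du$. Use the flows of $\pm\mf e_3$ and $\pm\mf t$, with only the inward sign of $\mf t$ near an edge of $S$. This gives the statements on $\mf c$. On $I'$ the part of $\mf x_v$ tangential to $S$ is therefore $-\psi\,\mf n\wedge\mf x_u$, whence $-\mf N\cdot\mf n=\psi$.

(iii) Since $f(I)\subset\Sigma$ and $\pi_j$ is an end point, $f_u(w)=0$. By the proof of (i), $r_v(w)>0$. So $\mf x_v(w)$ is a nonzero horizontal vector, and it forms an angle $\theta\in[0,\alpha_j)$ with $\Sigma$. The inequality in (ii) reads $\cos\theta\le(-1)^{j-1}\operatorname{sign}(\lambda)\psi$.

(iv) On $I'$ we have $h_v\ge0$ and $h_v^2=(1-\psi^2)|\mf x_v|^2$. At the other points of $I$ we have $h_v=|\mf x_v|\sin\theta$ with $\arccos q\le\theta<\alpha_j$.
\end{proof}

The next lemma is all that we need to know about the corners.

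\begin{lemma}\label{l3}
There are no branch points on $I$. There are $v_0>0$ and $\delta\in(0,\frac{1-q}3]$ such that
\[
\nabla h\ne0\quad\text{and}\quad|\mf N\cdot\nabla d(f)|\le1-3\delta\qquad\text{in }B^+\cap\{v<v_0\}.
\]
\end{lemma}

\begin{proof}
1. We first prove a Dirichlet growth estimate at $w=-1$ by the classical method (cf.\ \cite{Ja}); the point $w=1$ is treated alike. Using $w\mapsto\frac{1+w}{1-w}$, regard $\mf x$ as defined on the first quadrant $P$, with $I$ on the real and $J$ on the imaginary axis. Extend $\gamma$ to a $C^2$-function. Near $\mf p_1$, the chart $\mf Y=(\varrho,d,p^3-\gamma)$ maps $S$ into $\{y^1\ge0,\ y^2=0\}$ and $\Gamma$ into the $y^2$-axis.

Let $U=P\cap B_r(w_0)$ lie close to $0$. Assume that $w_0=0$, or that $w_0$ is on an axis and $r<|w_0|$, or that $B_r(w_0)\subset P$. Then $c_r=P\cap\partial B_r(w_0)$ is connected. Put $\mf a=0$ in the first case. Otherwise put $\mf a=\mf Y(\mf x(w_1))$, where $w_1$ is an end point of $c_r$ in the second case and any point of $c_r$ in the third. The field $\mf y=D\mf Y(\mf x)^{-1}(\mf Y(\mf x)-\mf a)$ satisfies
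\[
|\mf y|\le C\int_{c_r}|\nabla\mf x|\ \text{ on }c_r,\qquad\mf y=o(1),\quad\nabla\mf y=(\mathrm{Id}+o(1))\nabla\mf x\ \text{ in }U,
\]
where $o(1)$ refers to the size of the neighbourhood of $0$. With the exterior normal and tangential derivatives $\mf x_\nu$, $\mf x_s$, equation \eqref{H} gives
\[
\iint_U\nabla\mf x\cdot\nabla\mf y+(D\mf Q\,\mf y)\cdot\mf x_u\wedge\mf x_v+\mf Q\cdot(\mf y_u\wedge\mf x_v+\mf x_u\wedge\mf y_v)=\int_{\partial U}(\mf x_\nu-\mf Q\wedge\mf x_s)\cdot\mf y .
\]
If $w_0=0$, the vertex is first removed along arcs with $\int|\nabla\mf x|\to0$. The boundary integrand vanishes on $J$, where $\mf y$ is tangent to $\Gamma$. On $I$ it is nonpositive by Lemma \ref{l2}\,(ii), since $-\mf y$ is tangent to $S$ and does not point outwards at the edge. Thus $\mathcal D(r)=\iint_U|\nabla\mf x|^2$ satisfies $(1-q-o(1))\mathcal D(r)\le Cr\mathcal D'(r)$. Integrating, and comparing an arbitrary disc successively with discs of the three types, we obtain $\mu>0$ such that
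\begin{equation}\label{Mor}
\iint_{P\cap B_r(w_0)}|\nabla\mf x|^2\le Cr^{2\mu}\quad\text{for all $w_0$ near $0$ and all small $r$.}
\end{equation}

2. Fix a point of $\ol I$. Choose a conformal coordinate, again called $w$, in which this point is $0$ and a neighbourhood of it in $B^+$ is a half disc $B_r^+$. At a corner we square the coordinate of Step 1. In every case an estimate of the form \eqref{Mor} holds. On the punctured diameter we have
\[
\re(\sigma h_w)\ge c|\mf x_w|,
\]
where $\sigma$ is a unimodular constant on each half. On $I$ this is Lemma \ref{l2}\,(iv), with $\sigma=i$. On $J$ it holds with $\sigma=\pm1$, because $\mf x|_J$ is monotonic and $\Gamma$ is transversal to $S$.

Write \eqref{H} as $\mf x_{w\bar w}=A\mf x_w$ with a matrix $|A|\le C|\nabla\mf x|$. By \eqref{Mor}, the operator $M\mapsto\frac1\pi\iint_{B_r^+}\frac{(AM)(w')}{w-w'}$ has norm $O(r^\mu)$ on continuous matrix functions. For small $r$, a Neumann series gives a continuous solution of $M_{\bar w}=AM$ close to $\mathrm{Id}$, and we normalize $M(0)=\mathrm{Id}$. Then $\mf F=M^{-1}\mf x_w\not\equiv0$ is holomorphic, square integrable, and continuous up to the punctured diameter. The function $\phi=\nabla d(f(0))\cdot\mf F$ satisfies $\phi-h_w=o(|\mf F|)$ as $w\to0$. After decreasing $r$ and $c$, we have $\re(\sigma\phi)\ge c|\mf F|$ on the punctured diameter.

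3. We claim that $0<|\mf F|\le C|\phi|$ in a smaller open half disc. Let $\tilde\phi=\phi+\mf a\cdot\mf F$ with $|\mf a|\le c/2$. Then $\tilde\phi\not\equiv0$, and $|\arg(\sigma\tilde\phi)|\le\theta_0<\frac\pi2$ almost everywhere on the diameter. Extend the resulting bounded branch of $\arg\tilde\phi$ by zero to $\R$. Let $\Pi$ be holomorphic in the upper half plane, with $\im\Pi$ the Poisson integral of this function.

By Zygmund's theorem \cite[Chap.\ III]{Ga}, $e^{-\Pi}$ is of Hardy class $H^1$ near each point of the punctured diameter. So $\Psi=\tilde\phi e^{-\Pi}$, which has real boundary values, extends by reflection to a punctured disc. We have $|\re\Pi|\le C(1+|\log v|)$, and $|\mf F|\le C/v$ near $0$. Hence $|\Psi|\le C|v|^{-n}$ for some $n$. The mean value inequality for $|\Psi|^{1/(2n)}$ improves this to $|\Psi|\le C|w|^{-n}$, so $\Psi$ is meromorphic at $0$.

Consequently, in a smaller half disc, $\tilde\phi$ has no zeros and a bounded argument. The same is true of $\phi$. Thus $\log|\tilde\phi/\phi|$ is conjugate to a bounded harmonic function, and is therefore the Poisson integral of its boundary values. These are bounded above on the diameter, so $\tilde\phi/\phi$ is bounded near $0$. Taking $\mf a=\frac c2\mf e_1,\frac c2\mf e_2,\frac c2\mf e_3$ proves the claim.

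4. It follows that $0<|\nabla\mf x|\le C|\nabla h|$ in $B^+$ near each point of $\ol I$. Since $|\nabla h|^2=W(1-(\mf N\cdot\nabla d)^2)$, compactness yields $v_0$ and $\delta$. Near a point of $I$ we now have $|\Delta h|\le C|\nabla\mf x|^2\le C|\nabla h|$, and Hopf's lemma gives $h_v>0$ there.
\end{proof}

\section{Foliations by $\cH$-graphs, auxiliary capillary problems}
Let $\Omega$ be a $C^3$-Jordan domain and $D\subset\mathbb C$ a closed $C^3$-disc. In the next two propositions, $\mf x\in C^2(D)$ is an $\cH$-surface with $f(D)\subset\ol\Omega$. We assume that $f$ maps $\partial D$ to $\partial\Omega$ with degree one, and that $\mf x$ is regular and transversal to $\partial\Omega\times\R$ along $\partial D$.

An \emph{$\cH$-foliation} is a $C^1$-curve $t\mapsto\zeta_t\in C^2(\ol\Omega)$ of solutions of $\Div T\zeta=2\cH(\cdot,\zeta)$, with $\partial_t\zeta_t>0$ on $\ol\Omega$ and $\zeta_t\to\pm\infty$ as $t\to\pm\infty$. The upward unit normals of the graphs form a field $\mf X\in C^1(\ol\Omega\times\R)$. Let $\ell(w)$ be the parameter $t$ of the leaf through $\mf x(w)$.

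Choose a positive orthonormal $C^1$-frame $\mf E_1,\mf E_2,\mf X$ such that $\pi(\mf E_1)$ is a positive multiple of $(1,0)$. With $\mf E=\mf E_1+i\mf E_2$ and the complex bilinear product, we define
\[
g:=\ol{\mf E}(\mf x)\cdot\mf x_w .
\]

\begin{prop}\label{p1}
We have $g=e^{\Xi}\Phi$, where $\Xi$ and $\Phi$ are continuous on $D$ and $\Phi$ is holomorphic in the interior. At a regular point, $g=0$ implies $\mf N=\mf X$.
\end{prop}

\begin{proof}
Write $\mf x_w=\frac12g\mf E+\frac12g_1\ol{\mf E}+g_2\mf X$. Conformality means $gg_1+g_2^2=0$. This gives the last assertion, as well as $|g_2|^2\le C|g|$. From $\mf x_{w\bar w}=-i\cH\,\mf x_w\wedge\mf x_{\bar w}$ and $\mf E\wedge\mf X=i\mf E$ we get
\[
\ol{\mf E}\cdot\mf x_{w\bar w}=\cH\,(g\bar g_2-g_2\bar g_1).
\]
The leaves have mean curvature $\cH$ and a symmetric second fundamental form, so $\ol{\mf E}\cdot(D\mf X\,\mf E)=-2\cH$. Differentiating $\ol{\mf E}\cdot\ol{\mf E}=0$ and $\ol{\mf E}\cdot\mf X=0$, we find
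\[
(D\ol{\mf E}\,\mf x_{\bar w})\cdot\mf x_w=-g_2\,\ol{\mf E}\cdot(D\mf X\,\mf x_{\bar w})+O(|g|)=\cH g_2\bar g_1+O(|g|).
\]
Adding the two identities gives $|g_{\bar w}|\le C|g|$. The similarity principle \cite[Chap.\ III]{Ve} now applies, with $\Xi$ the Cauchy transform of $g_{\bar w}/g$.
\end{proof}

Parametrize $\partial D$ positively by $w(s)$, $0\le s\le1$. Define $\lambda,\lambda_0\in(-\frac\pi2,\frac\pi2)$ by
\[
\sin\lambda=-\mf X\cdot\mf n,\qquad\sin\lambda_0=m:=-\mf N\cdot\mf n .
\]
The traces of $\mf x$ and of the leaf through $\mf x(w(s))$ on $\partial\Omega\times\R$ have unit tangents
\[
\mf T_0=\frac{\mf x_s}{|\mf x_s|}=\cos\theta_0\,\mf t+\sin\theta_0\,\mf e_3,\qquad\mf T=\cos\theta_1\,\mf t+\sin\theta_1\,\mf e_3,
\]
with continuous angles and $|\theta_1|<\frac\pi2$. Put $\theta=\theta_0-\theta_1$. Then $\theta(1)-\theta(0)=2\pi k$, and the integer $k$ does not depend on the foliation.

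\begin{prop}\label{p2}
Along $\partial D$, the derivative $\ell'=d\ell/ds$ has the sign of $\sin\theta$, and
\begin{equation}\label{b}
g\,w'=|\mf x_s|\,e^{-i\omega}\,b^2,\qquad b:=\sin\frac{\lambda-\lambda_0}2\cos\frac\theta2+i\cos\frac{\lambda+\lambda_0}2\sin\frac\theta2 .
\end{equation}
Here $\omega$ is continuous and real, with $\omega(1)-\omega(0)=2\pi$.
\end{prop}

\begin{proof}
We have
\[
\mf X=\cos\lambda\;\mf n\wedge\mf T-\sin\lambda\;\mf n,\qquad\mf X\wedge\mf T=-\cos\lambda\;\mf n-\sin\lambda\;\mf n\wedge\mf T .
\]
The same formulas hold for $\mf N,\mf T_0,\lambda_0$, since the conormal $\mf N\wedge\mf T_0$ points into the cylinder. In particular $\mf X\cdot\mf T_0=\cos\lambda\sin\theta$, which is the first assertion.

Define $\omega$ by $\mf T=\cos\omega\,\mf E_1+\sin\omega\,\mf E_2$. It increases by $2\pi$, because $\pi(\mf T)$ is a positive tangent of $\partial\Omega$ and $f|_{\partial D}$ has degree one. Now $\ol{\mf E}=e^{-i\omega}(\mf T-i\mf X\wedge\mf T)$ and $2\mf x_ww'=|\mf x_s|(\mf T_0-i\mf N\wedge\mf T_0)$. The product of the two brackets equals
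\[
\cos\theta\,(1-\sin\lambda\sin\lambda_0)-\cos\lambda\cos\lambda_0+i\sin\theta\,(\sin\lambda-\sin\lambda_0)=2b^2.\qedhere
\]
\end{proof}

We return to the surface of Theorem \ref{t1} and construct $\Omega$ and the foliations.

\medskip\noindent\emph{Truncation.}
Fix $L>\max|x^3|$. Choose a smooth nondecreasing map $\R\to[-L-1,L+1]$ which is the identity on $[-L,L]$ and constant near $\pm\infty$. Compose the height variable in $\cH$ and $\psi$ with it. This changes nothing along $\mf x$ and preserves \eqref{A2}. We keep the old names, and we leave $\mf Q$ as it is. For $\tau>0$ put
\[
V^\pm(\xi)=\tau\int_{L+1}^{L+1+1/\tau}\pi\big(\mf Q(\xi,\pm z)\big)\,dz .
\]
By \eqref{A1} and \eqref{A2}, at all heights,
\begin{equation}\label{V}
|V^\pm|\le q,\qquad\pm(\Div V^\pm-2\cH)\ge-2\tau\ \text{ in }G,\qquad\pm(V^\pm\cdot\nu-\psi)\le0\ \text{ on }\Sigma .
\end{equation}

\noindent\emph{The domain.}
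Fix a $C^1$-arc $\Gamma_*$ joining $\pi_1$ and $\pi_2$ and tangent to $\uG$ there. Apart from its ends it shall be smooth and lie in $G\cap\mathcal U$, and the region between $\Gamma_*$ and $\uG$ shall lie in $\mathcal U$. Let $G_*$ be the domain bounded by $\Sigma$ and $\Gamma_*$. Fix a compact subarc $A_0$ in the interior of $\Gamma_*$.

For small $\eps>0$, remove the strip $\{d\le\eps\}$ along $\Sigma$ from $G_*$, and round off the two new corners within $\mathcal U$. We obtain $C^3$-domains $\Omega$ which are uniformly Lipschitz and exhaust $G_*$ as $\eps\to0$. Their boundaries consist of an arc $\Sigma_\eps\subset\{d=\eps\}$ and a closed arc $A'$ with $A_0\subset A'\subset\mathcal U$. Let $A\subset\partial\Omega\cap\mathcal U$ be a closed arc which is slightly longer than $A'$ at both ends. The Sobolev, trace and Poincar\'e inequalities give, with $C_0$ independent of $\eps$,
\begin{equation}\label{Sob}
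\|\phi\|_{L^2(\Omega)}+\|\phi\|_{L^1(\partial\Omega)}\le C_0\Big(\int_\Omega|\nabla\phi|+\int_{A_0}|\phi|\Big).
\end{equation}

Since $f^{-1}(\Sigma)=\ol I$, the set $f^{-1}(\Sigma_\eps)$ lies in the strip of Lemma \ref{l3} for small $\eps$. Hence $f$ is transversal to $\partial\Omega$, and $f^{-1}(\partial\Omega)$ is a finite union of disjoint Jordan curves. One of them contains the arc $f^{-1}(A)$. Any other would be a closed level curve of $h$ in the convex set $B^+\cap\{v<v_0\}$, and would enclose a critical point of $h$. So $D:=f^{-1}(\ol\Omega)$ is a closed disc. By Lemma \ref{l2}\,(i), $f|_{\partial D}$ has degree one. Thus Propositions \ref{p1} and \ref{p2} apply. Over $A$ we regard $m=T\varphi\cdot\nu$ as a $C^2$-function on $A$.

\medskip\noindent\emph{The boundary data.}
Let $\tau\le\delta/3$ be small. Choose a smooth logarithmic cut-off function $0\le\eta\le1$ with $\|\nabla\eta\|_{L^2}\le\tau$. It shall equal $1$ near $\pi_1,\pi_2$ and be supported within distance $\tau$ of these points. Choose a smooth function $\psi_\tau$ on $\R^3$, nonincreasing in the height, with $|\psi_\tau-\psi|\le\tau$ on $S$. Over $\Sigma_\eps$ put
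\[
\beta^\pm=\pm(1-2\delta)\eta+(1-\eta)(\psi_\tau\pm2\tau).
\]
Now take $\eps=\eps(\tau)\le\tau$ so small that the following hold. First, $\eta=1$ on a neighbourhood of the rounded corners and of $A\setminus A'$. Second, $\pm(V^\pm\cdot\nu-\psi_\tau)\le2\tau$ over $\Sigma_\eps$. Third,
\begin{equation}\label{beta}
\beta^-(\mf x)<m<\beta^+(\mf x)
\end{equation}
on the part of $\partial D$ over $\Sigma_\eps$. The third requirement can be met for two reasons. We have $|m|\le1-3\delta$ there by Lemma \ref{l3}. Where $\eta<1$, the difference $|m-\psi_\tau(\mf x)|$ is at most $\tau+o(1)$ as $\eps\to0$, by Lemma \ref{l2}\,(ii) and the continuity of $\mf N$ up to $I'$.

By a partition of unity, extend $\beta^\pm$ over $A'$ to $C^2$-functions with values in $(-1,1)$ that are independent of the height there. We arrange that \eqref{beta} holds on all of $\partial D$, and that $\Lambda^\pm:=\artanh\beta^\pm$ satisfies
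\[
\Lambda^\pm=\artanh m\pm\tau\quad\text{on }A'\setminus\operatorname{supp}\eta .
\]
Finally, choose $\chi\in C^2(\partial\Omega)$ which is positive in the interior of $A$ and zero elsewhere, with $|\chi'|/\chi\to\infty$ at the ends of $A$. We require $\chi\ge1+|\Lambda^\pm|$ on $A'$, and that $\chi$ equals a constant independent of $\tau$ on $A_0$.

For $\vartheta\in C^2(A)$ we consider the capillary problems
\begin{equation}\label{P}
\begin{aligned}
\Div T\zeta&=2\cH(\cdot,\zeta)&&\text{in }\Omega,\\
T\zeta\cdot\nu&=\tanh\big(\Lambda^\pm(\cdot,\zeta)+\chi\,(\vartheta-\zeta)\big)&&\text{on }\partial\Omega .
\end{aligned}
\end{equation}
We use the following a priori estimate of Korevaar \cite{Ko}; see also \cite{Li}.

\begin{quote}
(K) Let $\partial\Omega\in C^3$, and let $\zeta\in C^2(\ol\Omega)$ solve $\Div T\zeta=2\cH(\cdot,\zeta)$ with $T\zeta\cdot\nu=\beta(\cdot,\zeta)$. Assume $\cH\in C^{1,\alpha}$, $\cH_z\ge0$, $\beta\in C^2$, $\beta_z\le0$ and $|\beta|\le\beta_0<1$ on the range of $\zeta$. Then, near any point of $\ol\Omega$, $|\nabla\zeta|$ is bounded in terms of $\sup|\zeta|$, $\beta_0$, and the data near that point.
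\end{quote}
Local $C^{2,\alpha}$-bounds then follow from the theory of uniformly elliptic oblique problems \cite{Li}.

\begin{lemma}\label{l4}
For small $\tau$, problem \eqref{P} has a unique solution $\zeta^\pm[\vartheta]\in C^2(\ol\Omega)$, and
\begin{equation}\label{height}
\min\vartheta-C_1\le\zeta^\pm[\vartheta]\le\max\vartheta+C_1
\end{equation}
with $C_1$ independent of $\tau$ and $\vartheta$. We have $\zeta^-[\vartheta]\le\zeta^+[\vartheta]$. If $\vartheta_1\le\vartheta_2$ and $\vartheta_1\not\equiv\vartheta_2$, then $\zeta^\pm[\vartheta_1]<\zeta^\pm[\vartheta_2]$ on $\ol\Omega$. The functions $\zeta^\pm[\vartheta+t]$, $t\in\R$, form an $\cH$-foliation.
\end{lemma}

\begin{proof}
1. We prove \eqref{height} for a given solution $\zeta$. The field
\[
V=(1-2\delta)\eta\nabla d+(1-\eta)V^+
\]
satisfies $|V|\le1-2\delta$, and $V\cdot\nu\le\beta^-+4\tau$ over $\Sigma_\eps$. By \eqref{V}, $2\cH-\Div V\le2\tau+C\eta+2|\nabla\eta|$, and the right-hand side has $L^2$-norm at most $C\tau$.

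Fix $K_0\ge1$ with $\tanh K_0\ge1-\delta$. For $a\le\min\vartheta-K_0$ put $\phi=\max\{a-\zeta,0\}$. Where $\phi>0$, we have $(T\zeta-V)\cdot\nu\ge\delta$ on $A'$ and $(T\zeta-V)\cdot\nu\ge-4\tau$ on $\Sigma_\eps$. There we also have $-(T\zeta-V)\cdot\nabla\phi\ge2\delta|\nabla\phi|-1$. Multiplying $\Div(T\zeta-V)$ by $\phi$ and integrating by parts gives
\[
2\delta\int_\Omega|\nabla\phi|+\delta\int_{A'}\phi\le|\{\zeta<a\}|+C\tau\big(\|\phi\|_{L^2(\Omega)}+\|\phi\|_{L^1(\partial\Omega)}\big).
\]
For small $\tau$, \eqref{Sob} absorbs the last term and yields $\|\phi\|_{L^2}\le C|\{\zeta<a\}|$. Hence
\[
(a-a')^2\,|\{\zeta<a'\}|\le C\,|\{\zeta<a\}|^2\qquad\text{for }a'<a .
\]
Stampacchia's iteration lemma gives the lower bound. The upper bound follows in the same way from $-(1-2\delta)\eta\nabla d+(1-\eta)V^-$ and the test functions $\max\{\zeta-a,0\}$.

2. For $r\in[0,1]$, replace $\cH$ by $r\cH$ and the boundary function $\beta$ of \eqref{P} by $r\beta+(1-r)\tanh(\chi(\min\vartheta-\zeta))$. Step 1 applies with $rV$ in place of $V$, and (K) gives uniform $C^{2,\alpha}$-bounds. The linearized problems obey the maximum principle and are invertible, since $\chi\not\equiv0$. For $r=0$ the constant $\min\vartheta$ is a solution. The continuity method in $C^{2,\alpha/2}(\ol\Omega)$ therefore gives existence.

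Uniqueness and the comparison statements follow from the strong maximum principle and Hopf's lemma. By the implicit function theorem, $\zeta^\pm[\vartheta+t]$ is $C^1$ in $t$. Its derivative solves the linearized problem with nonnegative, nonzero boundary data, and so is positive on $\ol\Omega$. By \eqref{height}, the graphs fill $\ol\Omega\times\R$.
\end{proof}

\section{Comparison along the boundary and proof of the theorem}
If $\mf x$ were known to be a graph, the next lemma would follow from the maximum principle. We derive it from the argument principle.

\begin{lemma}\label{l5}
We have $\zeta^-[\varphi]\le\varphi\le\zeta^+[\varphi]$ on $A$.
\end{lemma}

\begin{proof}
1. Parametrize $\partial D$ so that $[0,s_1]$ corresponds to $A$, and normalize $|\theta_0|<\frac\pi2$ there. Then $|\theta|<\pi$ on $[0,s_1]$. Fix $s_0\in(0,s_1)$ and one of the signs $\pm$.

The function $e_0=\chi^{-1}|\Lambda^\pm-\artanh m|$ is positive on $(0,s_1)$ and tends to infinity at both ends, where $e_0'\ne0$. So we can choose $e\in C^2((0,s_1))$ with $0\le e\le e_0$, with $e=e_0$ near the ends, and with
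\[
e(s_0)=0,\qquad e'<0\ \text{ on }(0,s_0),\qquad e'>0\ \text{ on }(s_0,s_1).
\]
Put $\vartheta=\varphi\mp(e_0-e)$, and consider the foliation $\zeta^\pm[\vartheta+t]$. We may assume $\ell(s_0)\ne0$. Indeed, replacing $e$ by a smaller function of the same kind changes $\zeta^\pm[\vartheta]$ at every point, by Lemma \ref{l4}.

The boundary condition in \eqref{P} and inequality \eqref{beta} give
\begin{equation}\label{sign}
\begin{gathered}
\artanh(\sin\lambda)-\artanh(\sin\lambda_0)=\chi\,(\ell\pm e)\quad\text{on }(0,s_1),\\
\pm(\lambda-\lambda_0)>0\quad\text{on $[s_1,1]$ and near $s=0$, $s=s_1$.}
\end{gathered}
\end{equation}

2. Take the upper sign. On $(0,s_1)$ the function $b$ of \eqref{b} is $C^1$. There $\re b$ has the sign of $\ell+e$, and $\im b$ has the sign of $\ell'$. At a zero of $\re b$, the derivative $(\re b)'$ has the sign of $\ell'+e'$. Therefore:
\begin{itemize}
\item if $s\in(0,s_0)$ and $b(s)\in-i[0,\infty)$, then $(\re b)'(s)<0$;
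\item if $s\in(s_0,s_1)$ and $b(s)\in i[0,\infty)$, then $(\re b)'(s)>0$.
\end{itemize}
Since $\re b\ne0$ at $0,s_0,s_1$, there are only finitely many such points. On $[s_1,1]$ we have $\re(be^{-i\theta/2})>0$. So $b$ has finitely many zeros, all of them simple, and there is a continuous $\Theta:[0,1]\to\R$ with $b^2=|b|^2e^{2i\Theta}$.

On $[0,s_0]$, use the branch of $\arg b$ with values in $[-\frac\pi2,\frac{3\pi}2)$. On $[s_0,s_1]$, use the branch with values in $(-\frac{3\pi}2,\frac\pi2]$. Each differs from $\Theta$ by a piecewise constant function. By the two statements above, all jumps are upward. At $s_0$ the branches agree if $\ell(s_0)>0$, and the first exceeds the second by $2\pi$ if $\ell(s_0)<0$. At $0$ and $s_1$ they give the principal value $\Arg b$. Furthermore, $\re(be^{-i\theta/2})>0$ on $[s_1,1]$ implies
\[
\Theta(1)-\Theta(s_1)=\pi k+\Arg b(0)-\Arg b(s_1).
\]
Altogether,
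\begin{equation}\label{up}
\Theta(1)-\Theta(0)\le\begin{cases}\pi k&\text{if }\ell(s_0)>0,\\ \pi k+2\pi&\text{if }\ell(s_0)<0.\end{cases}
\end{equation}

3. Let $w_1,\dots,w_n\in\partial D$ correspond to the zeros of $b$. By Proposition \ref{p1} and \eqref{b}, the holomorphic function $\Phi/\prod_i(w-w_i)^2$ has continuous boundary values without zeros. It grows at most like a power at the points $w_i$. By the Phragm\'en--Lindel\"of principle it is bounded, and hence continuous on $D$. The argument of each of $w'$, $e^{i\omega}$ and $(w-w_i)^2$ increases by $2\pi$ along $\partial D$. So the argument principle gives
\[
2\big(\Theta(1)-\Theta(0)\big)-4\pi-2\pi n\ge0 .
\]
Together with \eqref{up}, this shows that $k\ge0$, and that $k=0$ forces $\ell(s_0)<0$.

4. For the lower sign, Steps 2 and 3 apply to $-b$, $-\ell$, $-\theta$ in place of $b,\ell,\theta$. They show that $k\le0$, and that $k=0$ forces $\ell(s_0)>0$. The number $k$ is the same for both foliations, so $k=0$.

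At the point $f(w(s_0))$ we thus have $\varphi<\zeta^+[\vartheta]\le\zeta^+[\varphi]$ for the upper sign, and $\varphi>\zeta^-[\vartheta]\ge\zeta^-[\varphi]$ for the lower sign. Since $s_0$ was arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
1. Write $\zeta^\pm=\zeta^\pm[\varphi]$, and let $B^\pm(\xi,z)$ be the boundary functions in \eqref{P} for $\vartheta=\varphi$. Since $\zeta^-\le\zeta^+$ and $\cH_{p^3}\ge0$, the divergence theorem gives $\int_{\partial\Omega}B^+(\cdot,\zeta^+)\ge\int_{\partial\Omega}B^-(\cdot,\zeta^-)$. Hence
\[
\int_{\partial\Omega}\big[B^-(\cdot,\zeta^-)-B^-(\cdot,\zeta^+)\big]\le\int_{\partial\Omega}(B^+-B^-)(\cdot,\zeta^+)\le C\tau .
\]
Here we used that $B^+-B^-\le4\tau$ outside $\operatorname{supp}\eta$, and that $\partial\Omega\cap\operatorname{supp}\eta$ has length at most $C\tau$. The integrand on the left is nonnegative. On $A_0$ it is at least $c(\zeta^+-\zeta^-)$, by \eqref{height}. Lemma \ref{l5} now yields
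\[
\int_{A_0}|\zeta^+-\varphi|\le C\tau .
\]
Let $\tau\to0$. By \eqref{height} and (K), a subsequence of $\zeta^+$ converges in $C^2$ on compact subsets of $G_*\cup\operatorname{int}A_0$. The limit $\zeta$ solves $\Div T\zeta=2\cH(\cdot,\zeta)$ in $G_*$. On the interior of $A_0$ it satisfies $\zeta=\varphi$ and $T\zeta\cdot\nu=m=T\varphi\cdot\nu$. So $\zeta$ and $\varphi$ have the same Cauchy data there.

2. The difference of two solutions satisfies a linear elliptic equation with Lipschitz leading coefficients. By unique continuation, $\zeta=\varphi$ in an open subset of $G_*\cap\mathcal U$.

The set $f^{-1}(G_*)$ is connected, being exhausted by the discs $D$. It stays connected when the branch points are removed. In the remaining set, consider the points near which $x^3=\zeta\circ f$ and $N^3>0$. They form a nonempty open set. At a limit point, $\mf N$ is the upward normal of the graph of $\zeta$. So $\mf x$ is locally a graph there, and unique continuation shows that the set is also closed.

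Together with Lemma \ref{l2}\,(i), this gives $N^3>0$ throughout $B^+$, the normal being extended continuously to the branch points. The map $f:B^+\to G$ is proper and has degree one, so every regular value has exactly one preimage. At a branch point $f$ would have local degree at least $2$, by Lemma \ref{l1}. Hence there are no branch points, and $f:B^+\to G$ is a diffeomorphism. From now on $\cH$ and $\psi$ are again the original functions, and $\zeta=x^3\circ f^{-1}$.

3. Suppose that $N^3(w_0)=0$ for some $w_0\in I'$. By \eqref{N}, \eqref{A2} and Hopf's lemma, $N^3_v(w_0)>0$. On the other hand, $\mf x_u(w_0)$ is orthogonal to the independent horizontal vectors $\mf N$ and $\mf n$. So $\mf x_u(w_0)=\lambda\mf e_3$ with $\lambda\ne0$. Differentiating $\mf N\cdot\mf n=-\psi$ along $I'$ and using $\mf N_u\cdot\mf x_v=\mf N_v\cdot\mf x_u$, we get at $w_0$
\[
-\lambda\psi_{p^3}=\mf N_u\cdot\mf n=W^{-1}(\mf N_u\cdot\mf x_v)(\mf x_v\cdot\mf n)=\lambda W^{-1}N^3_v\,(\mf x_v\cdot\mf n).
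\]
Since $\mf x_v\cdot\mf n<0$ and $\psi_{p^3}\le0$, this gives $N_v^3(w_0)\le0$, a contradiction.

Thus $J_f>0$ on $I'$, and $f$ runs through $\Sigma$ from $\pi_1$ to $\pi_2$ on each component of $I'$. It can never return, so $I'$ is a single interval $(u_1,u_2)$. This proves (i). Lemmas \ref{l1} and \ref{l2}\,(ii) show that $\zeta$ has the stated regularity and solves \eqref{BVP}.

4. For uniqueness we argue as Concus and Finn do \cite[Chap.\ 5]{Fi}. Let $\tilde\zeta$ be another bounded solution. Test with $\eta(\zeta-\tilde\zeta)$, where now $\eta$ vanishes near the corners, $\eta\to1$ and $\int|\nabla\eta|\to0$. By \eqref{A2},
\[
\int_G(T\zeta-T\tilde\zeta)\cdot\nabla(\zeta-\tilde\zeta)\le0 ,
\]
so $\zeta=\tilde\zeta$. Two positively oriented conformal parametrizations of this graph differ by a conformal automorphism of $B^+$. This proves (ii).

5. Suppose $u_1>-1$. By Lemma \ref{l2}\,(iii), $x^3_u$ has a constant sign $\sigma$ on $(-1,u_1]$, and $\cos\alpha_1<\sigma\psi(\mf x(u_1))$. By \eqref{A2}, $\sigma\psi(\mf x(u_1))\le\sigma\psi(\mf p_1)$. Hence $|\psi(\mf p_1)|>\cos\alpha_1$. The other corner is treated alike. If $f^{-1}(\pi_j)$ is a single point, then $f^{-1}$ is continuous at $\pi_j$ by compactness. This proves (iii).
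\end{proof}

The bound in Theorem \ref{t1}\,(iii) cannot be relaxed. The proof uses a barrier with vertical tangent planes, as in Serrin's nonexistence results \cite{Se}.

\begin{prop}\label{p3}
In the situation of Corollary \ref{c1}, let $\cH$ and $\psi$ be independent of the height, and assume $|\psi(\pi_1)|>\cos\alpha_1$. Then there is $\gamma\in C^3(\uG)$ for which the stationary surface contains a vertical segment above $\pi_1$.
\end{prop}

\begin{proof}
By Corollary \ref{c1}, problem \eqref{BVP} is solvable for every $\gamma$. It suffices to find a solution which is discontinuous at $\pi_1$. Changing the signs of $\zeta,\cH,\psi$ if necessary, assume $\psi(\pi_1)>\cos\alpha'$ for some $\alpha'\in(0,\alpha_1)$.

Take a small disc $B_r(c)$ whose boundary enters $G$ at $\pi_1$ at the angle $\alpha'$ with $\Sigma$, and whose closure contains an initial piece of $\uG$. Put $l=|\xi-c|-r$ and $\underline\zeta=\sqrt{2l-l^2}\in[0,1]$, so that $T\underline\zeta=(1-l)\nabla l$. If $r$ and then $l_1>0$ are small, we have on $G'=G\cap\{0<l<l_1\}$
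\[
\Div T\underline\zeta=\frac{1-l}{r+l}-1\ge2\cH,\qquad T\underline\zeta\cdot\nu<\psi\ \text{ on }\Sigma,\qquad T\underline\zeta\cdot\nu=-1\ \text{ on }\{l=0\}.
\]
By the comparison principle \cite[Chap.\ 5]{Fi}, every solution of \eqref{BVP} satisfies $\zeta\ge\inf_{\partial'}\zeta-1$ in $G'$. Here $\partial'$ is the part of $\partial G'\setminus\{\pi_1\}$ on $\uG$ or on $\{l=l_1\}$.

Let $\zeta_0$ be the solution for $\gamma=0$, and put $M=\sup|\zeta_0|$. Choose $\gamma_n$ with $-M-3=\gamma_n(\pi_1)\le\gamma_n\le0$ and with supports shrinking to $\pi_1$. As in Step 4 above, the corresponding solutions satisfy
\[
\int_G(T\zeta_n-T\zeta_0)\cdot\nabla(\zeta_n-\zeta_0)\le2\int_{\uG}|\gamma_n|\to0 .
\]
Hence $\nabla\zeta_n\to\nabla\zeta_0$ in $L^1$ on compact subsets of $\ol G\setminus\{\pi_1,\pi_2\}$. Along a subsequence, the same holds on the arc $\ol G\cap\{l=l_1\}$ for almost every small $l_1$. This arc ends on $\uG$, so $\zeta_n\to\zeta_0$ uniformly on it. For large $n$ we obtain $\zeta_n\ge-M-2>\gamma_n(\pi_1)$ in $G'$. Since $\pi_1\in\partial G'$, the function $\zeta_n$ is discontinuous at $\pi_1$.
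\end{proof}

We close with Plateau's problem on the unit disc $B$. Here a single foliation suffices.

\begin{theorem}\label{t2}
Let $G$ be a $C^3$-Jordan domain and $\Gamma$ the graph of $\gamma\in C^3(\partial G)$. Assume \eqref{A1}, $\cH_{p^3}\ge0$, and $2|\cH|\le\kappa$ on $\partial G\times\R$. Let $\mf x\in C^0(\ol B)\cap H^1_2(B)$ be an $\cH$-surface with $f(B)\subset G$, which maps $\partial B$ homeomorphically onto $\Gamma$ with positive orientation of $f|_{\partial B}$. Then $f:\ol B\to\ol G$ is a diffeomorphism, and $\mf x$ parametrizes the graph of the unique solution of $\Div T\zeta=2\cH(\cdot,\zeta)$, $\zeta|_{\partial G}=\gamma$.
\end{theorem}

\begin{proof}
By \cite{He} and the proof of Lemma \ref{l2}\,(i), $\mf x\in C^2(\ol B)$ is regular and transversal to the cylinder along $\partial B$, with $N^3>0$ there. Truncate $\cH$ as in Section 3.

Consider the Dirichlet problems with boundary values $\gamma+t$. Step 1 of Lemma \ref{l4}, with the fields $V^\pm$ and test functions vanishing on $\partial G$, gives the a priori bound $|\zeta_t-t|\le C$. The bound persists when $\cH,\gamma$ are replaced by $r\cH,r\gamma$, $0\le r\le1$. Given such a bound, the conditions $\cH_{p^3}\ge0$ and $2|\cH|\le\kappa$ imply unique solvability in $C^{2,\alpha}(\ol G)$; see \cite{Se} and \cite[Chaps.\ 14--16]{GT}. As in Lemma \ref{l4}, the solutions form an $\cH$-foliation.

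On $\partial B$ we have $\ell=0$ and $\theta=0$, so $b$ is real. By Propositions \ref{p1} and \ref{p2}, $\Phi\,e^{\Xi}w'e^{i\omega}\ge0$ on $\partial B$. The factor multiplying $\Phi$ has winding number $2$. Approximating its argument, we find a polynomial $P$ such that $\re(w^2e^P\Phi)\ge0$ on $\partial B$. This harmonic function vanishes at $0$, and therefore $\Phi\equiv0$. Hence $\mf N=\mf X$ and $\ell\equiv0$. The degree argument in Step 2 of the proof of Theorem \ref{t1} finishes the proof.
\end{proof}

\begin{remark}
Suppose that $\ol G\subset B_R(0)$ is $\frac1R$-convex, that $|\cH|\le\frac1{2R}$, and that $\mf x$ lies in $B_R(0)\times\R$. Then $f(B)\subset G$ follows as in Corollary \ref{c1}, and $\mf Q=\big(\int_0^{p^1}\cH\,dp^1,\int_0^{p^2}\cH\,dp^2,0\big)$ satisfies \eqref{A1}. So in Sauvigny's setting \cite{Sa}, too, stability is superfluous.
\end{remark}

\end{document}
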